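\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{proposition}[theorem]{Proposition.}
\newtheorem{lemma}[theorem]{Lemma.}}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition.}
\newtheorem{example}[theorem]{Example.}}

\newenvironment{proof}{\noindent{\bf Proof.}\enspace}{\quad$\square$\par\bigskip}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Orb}{Orb}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\LARGE\bf A Short Construction

\bigskip

of Toric Prequotients}

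\bigskip\bigskip

Claude. Autonomous unpublished manuscript

\bigskip
\end{center}

{\small\noindent{\bf Abstract.}\enspace
A'Campo--Neuen and Hausen proved that every subtorus action on a toric
prevariety has a toric prequotient, that is, a universal invariant toric
morphism to a toric prevariety. Their proof rests on the analysis of an
algorithm for systems of fans. We give a direct proof. The cones of the
quotient are defined by a single intersection, and all the properties
required of them follow from their minimality. The same description yields
an algorithm with only one rule. As by-products, we obtain short proofs of
the classification of toric prevarieties by systems of fans and of the
existence of toric quotients and toric separations.}

\section*{Introduction}

Toric prevarieties are the possibly non--separated analogues of toric
varieties. They were introduced by J.~W\l{}odarczyk as ambient spaces for
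normal varieties (see \cite{Wl}), and their general theory is due to
A.~A'Campo--Neuen and J.~Hausen (see \cite{AH2}). This article is concerned
with the central existence result of that theory, \cite[Theorem~7.2]{AH2}:
{\it If $X$ is a toric prevariety and $H$ is a subtorus of its acting torus,
then among the $H$--invariant toric morphisms from $X$ to toric prevarieties
there is a universal one.} This morphism is the {\it toric prequotient}. In
its constructive form \cite[Theorem~7.5]{AH2}, the result also provides an
algorithm, and it applies to cones that need not be strictly convex.

The difficulty is that the images of the cones of $X$ in the lattice of $T/H$
need not fit together, since the image of a face need not be a face. In
\cite{AH2}, following the treatment of the separated case in \cite{AH1}, such
defects are repaired one at a time. The problem is translated into systems of
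fans, extended to systems of quasi--fans, and solved by two loops running in
an auxiliary category of systems of related cones. Termination is shown by a
count in two stages, and the existence and uniqueness of factorizations are
then traced through the loops. Later work on quotients (see \cite{AC},
\cite{AH3}) and on toric prevarieties (see \cite{KSU}, \cite{DR}) takes the
results of \cite{AH1} or \cite{AH2} as its starting point, and we know of no
other proof.

Our proof makes no repairs. Let $\sigma_a$ be the cone belonging to an orbit
$a$ of $X$. Consider all families of convex cones $\tau_a$, polyhedral or not,
such that $\tau_a$ contains the image of $\sigma_a$, and such that $\tau_b$ is
a face of $\tau_a$ whenever $a$ lies in the closure of $b$. Their intersection
is the least such family. Because this family cannot be shrunk, its cones are
rational polyhedral and have the right relative interiors (see
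Lemma~\ref{hull}). Gluing the corresponding affine toric varieties gives the
prequotient. Indeed, any invariant toric morphism pulls the cones of its
target back to one of the families that we have intersected (see
Theorem~\ref{main}).

Sections 1 to 3 contain this proof. It uses only Sumihiro's theorem and the
basic theory of affine toric varieties, and it applies to every closed
subgroup $H$ of the acting torus. In Section~4 we deduce the constructive
form (see Proposition~\ref{algorithm} and Theorem~\ref{quasi}) and recover
the equivalence of categories \cite[Theorem~3.6]{AH2}. In Section~5 the same
intersection argument gives the toric quotient of \cite{AH1} and the toric
separation of \cite{AH2}. We do not treat the results of \cite{AH2} on good
prequotients and on Cox's construction, which are independent of the
existence theorem.

Several ingredients are borrowed. The fact that passing to faces requires no
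new generators is what makes the algorithms of \cite{AH1} and \cite{AH2}
terminate (see \cite[Lemma~2.4 and Remark~2.5]{AH1}); here it gives
polyhedrality. Replacing an iteration by an intersection is the usual way to
obtain a least fixed point (see \cite{Ta}). Indexing charts by the partially
ordered set of orbits is the point of view of monoid schemes (see e.g.\
\cite{CHWW}).

\section{Affine Charts}

We work over $\CC$ and use the terminology of \cite{AH2}. Thus a {\it toric
prevariety} is an irreducible normal prevariety $X$ on which a torus $T$ acts
effectively with an open orbit; a base point in that orbit is fixed. A {\it
toric morphism} preserves base points and is equivariant with respect to a
homomorphism of the acting tori. The {\it lattice} of a torus is its lattice
$N$ of one--parameter subgroups. We use the same letter for a lattice
homomorphism and for its real linear extension.

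A {\it convex cone} is a subset of $N_\RR$ that contains $0$ and is closed
under non--negative linear combinations. It is a {\it lattice cone} if it is
generated by finitely many vectors of $N$. A convex cone $\varrho\subset\tau$
is a {\it face} of the convex cone $\tau$, written $\varrho\prec\tau$, if
$$ v,w\in\tau,\quad v+w\in\varrho \qquad\Longrightarrow\qquad v,w\in\varrho. $$
For a lattice cone $\tau$ these are the usual faces. In that case, for every
convex cone $\gamma\subset\tau$, the relative interior $\gamma^\circ$ lies in
the relative interior of exactly one face of $\tau$, namely the smallest face
containing $\gamma$. Recall also that $F(\gamma^\circ)=F(\gamma)^\circ$ for
every linear map $F$.

We need the following classical facts; see \cite{Su} for the first and
\cite[Chapters~1 and~3]{CLS} for the other two. Let $T$ have lattice $N$ and
character lattice $M$.

\begin{itemize}
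\item[(A)] A normal separated $T$--variety is covered by $T$--stable affine
open subsets.

\item[(B)] A lattice cone $\sigma$ defines an affine toric variety
$U_\sigma:=\Spec\CC[\sigma^\vee\cap M]$. Its acting torus is the quotient of
$T$ with lattice $N/(N\cap\sigma\cap-\sigma)$. Every affine toric variety
with acting torus $T$ arises from a unique strictly convex $\sigma$. The faces
$\varrho\prec\sigma$ give stable open subsets $U_\varrho\subset U_\sigma$ with
$U_\varrho\cap U_{\varrho'}=U_{\varrho\cap\varrho'}$. Each orbit of $U_\sigma$
is the unique closed orbit of exactly one $U_\varrho$, and this $U_\varrho$ is
its smallest stable open neighbourhood.

\item[(C)] A lattice homomorphism $F$ with $F(\sigma)\subset\sigma'$ induces a
toric morphism $U_\sigma\to U_{\sigma'}$, compatibly with composition and with
restriction to faces. The closed orbit is mapped into the closed orbit if and
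only if $F(\sigma^\circ)\subset(\sigma')^\circ$. If $\sigma'$ is strictly
convex, every toric morphism $U_\sigma\to U_{\sigma'}$ comes from a unique
such $F$.
\end{itemize}

The next statement is contained in \cite[Proposition~1.3 and
Remark~1.4]{AH2}, where it is derived from a finiteness theorem of
Bia\l{}ynicki--Birula \cite{BB}. A standard argument with the closure of the
diagonal is sufficient.

\begin{lemma}\label{charts}
A toric prevariety $X$ has finitely many orbits. Each orbit $a$ has a smallest
stable open neighbourhood $X_a$. We have $X_a=U_{\sigma_a}$ for a strictly
convex lattice cone $\sigma_a$, and $a$ is the closed orbit of $X_a$.
\end{lemma}

\begin{proof}
The diagonal $\Delta\subset X\times X$ is locally closed, so
$D:=\overline{\Delta}\setminus\Delta$ is closed. An open set $W\subset X$ is
separated if and only if $W\times W$ misses $D$. As $T$ is connected, each
irreducible component $C$ of $D$ is stable under the diagonal action. Let
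$U\subset X$ be open and affine. If $C$ met $TU\times TU$, it would meet both
$U\times X$ and $X\times U$ by stability, and hence $U\times U$ by
irreducibility. This is impossible, so $TU$ is separated.

By (A), it follows that finitely many stable affine open sets cover $X$. An
element of $T$ fixing the base point acts trivially on the dense orbit, hence
on each of these sets, and so it is the identity. Therefore these sets are
affine toric varieties with acting torus $T$, and (B) applies.
\end{proof}

We order the set $\Orb(X)$ of orbits by writing $b\le a$ if $b\subset X_a$,
or equivalently if $X_b\subset X_a$. The open orbit is the least element, and
we have
\begin{equation}\label{overlap}
\sigma_b\prec\sigma_a\quad\text{for } b\le a,\qquad\qquad
X_a\cap X_c=\bigcup_{b\le a,\;b\le c}X_b .
\end{equation}

\begin{lemma}\label{morphisms}
Let $f\colon X\to Z$ be a toric morphism with lattice homomorphism $F$, and
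for $a\in\Orb(X)$ let $\ff(a)$ be the orbit containing $f(a)$. Then
$f(X_a)\subset Z_{\ff(a)}$, the map $\ff$ preserves the order, and
$F(\sigma_a^\circ)\subset\sigma_{\ff(a)}^\circ$.
\end{lemma}

\begin{proof}
The set $f^{-1}(Z_{\ff(a)})$ is a stable open neighbourhood of $a$, so it
contains $X_a$. This gives the first two assertions, and the third follows
from (C).
\end{proof}

\section{Facial Families of Cones}

In this section $A$ is a finite partially ordered set with a least element
$o$, and all cones lie in a fixed space $N_\RR$. Inclusions and intersections
of families of cones are understood index by index.

\begin{definition}
A family $\tau=(\tau_a)_{a\in A}$ of convex cones is {\it increasing} if
$\tau_b\subset\tau_a$ for all $b\le a$, and {\it facial} if
$\tau_b\prec\tau_a$ for all $b\le a$.
\end{definition}

By the definition of a face, an arbitrary intersection of facial families is
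facial, and so is the preimage of a facial family under a linear map. The
constant family $N_\RR$ is facial. Hence every family $\gamma$ is contained
in a least facial family, which we call the {\it hull} of $\gamma$. The key
observation of this article is the following.

\begin{lemma}\label{hull}
Let $\gamma$ be an increasing family of lattice cones and let $\tau$ be its
hull. Then, for every $a\in A$,
\begin{enumerate}
\item $\tau_a$ is a lattice cone,
\item $\gamma_a^\circ\subset\tau_a^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we exhibit a facial family $\tau'$ with
$\gamma\subset\tau'\subset\tau$ that has the asserted property. By
minimality, $\tau'=\tau$.

For i), choose a finite set $E\subset N$ containing generators of every
$\gamma_a$, and put $\tau'_a:=\cone(E\cap\tau_a)$. Let $b\le a$. A positive
combination of vectors of $E\cap\tau_a$ lies in the face $\tau_b$ only if all
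of these vectors do. So $\tau'_b=\tau'_a\cap\tau_b$, which is a face of
$\tau'_a$.

For ii), let $\tau'_a$ be the smallest face of $\tau_a$ containing
$\gamma_a$. Let $b\le a$. Then $\tau'_a\cap\tau_b$ is a face of $\tau_b$
containing $\gamma_b$, so $\tau'_b\subset\tau'_a$. Since
$\tau'_b\prec\tau_b\prec\tau_a$, it follows that $\tau'_b\prec\tau'_a$.
\end{proof}

Next we glue the affine toric varieties of a facial family $\tau$ of lattice
cones. For $a,c\in A$, let $\Sigma_{ac}(\tau)$ be the set of cones $\varrho$
for which there is a path $a=a_0,a_1,\dots,a_n=c$ in $A$, with consecutive
members comparable, such that $\varrho\prec\tau_{a_k}$ for all $k$. These
sets are closed under taking faces, and $\Sigma_{aa}(\tau)$ consists of all
faces of $\tau_a$. Reversing and concatenating paths gives
\begin{equation}\label{cocycle}
\Sigma_{ac}(\tau)=\Sigma_{ca}(\tau),\qquad\qquad
\Sigma_{ac}(\tau)\cap\Sigma_{cd}(\tau)\subset\Sigma_{ad}(\tau).
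\end{equation}

\begin{lemma}\label{glue}
There is a toric prevariety $Y(\tau)$ covered by open toric subvarieties
$Y_a=U_{\tau_a}$, $a\in A$, with the following properties. For $b\le a$, the
chart $Y_b$ is the open subset of $Y_a$ given by the face $\tau_b$. Any
morphisms $g_a\colon Y_a\to Z$ to a prevariety that satisfy $g_a|_{Y_b}=g_b$
for all $b\le a$ glue to a morphism $Y(\tau)\to Z$.
\end{lemma}

\begin{proof}
Glue $U_{\tau_a}$ and $U_{\tau_c}$ along the union of the $U_\varrho$ with
$\varrho\in\Sigma_{ac}(\tau)$; the cocycle condition is (\ref{cocycle}). The
smallest face of $\tau_o$ is the smallest face of every $\tau_a$, and the
path $a,o,c$ shows that it lies in every $\Sigma_{ac}(\tau)$. So the charts
share their acting torus and their open orbit, and the result is a toric
prevariety. For $b\le a$ we have $\tau_b\in\Sigma_{ab}(\tau)$, which is the
first property. If $\varrho\in\Sigma_{ac}(\tau)$, then the restriction of
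$g_{a_k}$ to $U_\varrho$ does not change along a path as above. Hence $g_a$
and $g_c$ agree on $Y_a\cap Y_c$.
\end{proof}

\section{Existence of Toric Prequotients}

Let $X$ be a toric prevariety with acting torus $T$, and let $H\subset T$ be
a closed subgroup, for example a subtorus.

\begin{definition}
A {\it toric prequotient} of $X$ by $H$ is an $H$--invariant toric morphism
$p\colon X\to Y$ of toric prevarieties such that each $H$--invariant toric
morphism $f\colon X\to Z$ of toric prevarieties equals $g\circ p$ for exactly
one toric morphism $g\colon Y\to Z$.
\end{definition}

Let $P$ be the lattice homomorphism of the projection $T\to T/H$. The lattice
cones $P(\sigma_a)$, $a\in\Orb(X)$, form an increasing family. Let $\tau$ be
its hull. By Lemma~\ref{hull}~i), the toric prevariety $Y:=Y(\tau)$ is
defined.

\begin{theorem}\label{main}
The morphisms $X_a\to Y_a$ induced by $P$ glue to a toric prequotient
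$p\colon X\to Y$ of $X$ by $H$.
\end{theorem}

\begin{proof}
These morphisms are compatible for $b\le a$, so they glue by
(\ref{overlap}). The resulting toric morphism $p$ is $H$--invariant and
dominant, because the acting torus of $Y$ is a quotient of $T/H$.

Let $f\colon X\to Z$ be an $H$--invariant toric morphism, with $F$ and $\ff$
as in Lemma~\ref{morphisms}. The base point of $Z$ has trivial stabilizer, so
the homomorphism of acting tori factors through $T/H$. Accordingly we write
$F=G\circ P$. By (\ref{overlap}) and Lemma~\ref{morphisms}, the cones
$G^{-1}(\sigma_{\ff(a)})$ form a facial family containing the $P(\sigma_a)$.
Minimality of $\tau$ gives
$$ G(\tau_a)\subset\sigma_{\ff(a)}\qquad\text{for all } a\in\Orb(X). $$
Thus $G$ induces toric morphisms $Y_a\to Z_{\ff(a)}$, compatible for
$b\le a$. By Lemma~\ref{glue} they glue to a toric morphism $g\colon Y\to Z$,
and $g\circ p=f$ holds on every $X_a$.

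Let $g'$ be another toric morphism with $g'\circ p=f$. By
Lemma~\ref{hull}~ii) and (C), the closed orbit of $Y_a$ contains $p(a)$. So
$g'$ maps this orbit into $\ff(a)$, and Lemma~\ref{morphisms} gives
$g'(Y_a)\subset Z_{\ff(a)}$. Now $g$ and $g'$ map $Y_a$ to the same affine
variety and agree on the dense subset $p(X_a)$. Hence $g=g'$.
\end{proof}

\begin{example}
Let $X=\CC^2$ and $H=\{(t,t)\}$, so that $P(x,y)=x-y$. The cone of the fixed
point is mapped onto $\RR$, which has no proper face. Hence $\tau_a=\RR$ for
all $a$, and $Y$ is a point.

For $H=\{(t,t^{-1})\}$ we have $P(x,y)=x+y$. Now $\tau_o=\{0\}$ for the open
orbit $o$, and $\tau_a=\RR_{\ge0}$ for the other three orbits. These three
are joined by a path avoiding $o$, so $Y=\CC$. If the fixed point is removed
from $X$, that path disappears, and $Y$ becomes the line with two origins, as
in \cite[Example~6.10]{AH2}. \quad$\diamondsuit$
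\end{example}

\section{The Algorithm and Systems of Fans}

The proof of Lemma~\ref{hull} shows that the cones of the hull are generated
by subsets of $E$, so they can be found by a finite search. The following
procedure is more economical. Let $A$, $\gamma$, $\tau$ and $E$ be as in that
proof.

\bigskip

{\it Initialization:}\enspace Put $E_a:=E\cap\gamma_a$ for every $a\in A$.

\medskip

{\it Loop:}\enspace As long as there are $b\le a$ and
$e\in E_a\setminus E_b$ such that $e+\cone(E_a)$ meets $\cone(E_b)$, add $e$
to all $E_c$ with $c\ge b$.

\begin{proposition}\label{algorithm}
The loop stops after at most $|A|\cdot|E|$ passes, and then
$\tau_a=\cone(E_a)$ for every $a\in A$.
\end{proposition}

\begin{proof}
Each pass enlarges a subset $E_b$ of $E$, which gives the bound. The sets
$E_a$ remain increasing in $a$. Also $E_a\subset\tau_a$ remains true, since
$e,w\in\tau_a$ and $e+w\in\tau_b$ imply $e\in\tau_b\subset\tau_c$ for
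$c\ge b$. Suppose that the loop has stopped, and let $b\le a$. If a positive
combination of vectors of $E_a$ lies in $\cone(E_b)$, then $e+\cone(E_a)$
meets $\cone(E_b)$ for each of these vectors $e$, so all of them lie in
$E_b$. Thus the cones $\cone(E_a)$ form a facial family between $\gamma$ and
$\tau$, and this family must be $\tau$.
\end{proof}

Each test in the loop asks whether a rational system of linear inequalities
is solvable. Once $\tau$ is known, the sets $\Sigma_{ac}(\tau)$ are obtained
by finding connected components of finite graphs. So the construction of
Theorem~\ref{main} is effective.

In \cite{AH2} the algorithmic statement is formulated in the following
language. A {\it quasi--fan} is a finite non--empty set of lattice cones,
closed under taking faces, in which any two cones meet in a common face. It
is a {\it fan} if its cones are strictly convex. A {\it system} of
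(quasi--)fans is a finite family $\cS=(\Sigma_{ij})_{i,j\in I}$ of
(quasi--)fans in one lattice satisfying the relations (\ref{cocycle}). It is
{\it affine} if each $\Sigma_{ii}$ consists of the faces of one cone.

Let $\Omega(\cS)$ be the set of classes $[\sigma,i]$ of pairs with
$\sigma\in\Sigma_{ii}$, where $(\sigma,i)$ and $(\sigma,j)$ are identified if
$\sigma\in\Sigma_{ij}$. For $a=[\sigma,i]$ put $\sigma_a:=\sigma$, and
declare the elements $b\le a$ to be the $[\varrho,i]$ with
$\varrho\prec\sigma$. Then $\Omega(\cS)$ has a least element, and
$b\mapsto\sigma_b$ identifies the ordered set $\{b;\;b\le a\}$ with the
ordered set of faces of $\sigma_a$. A {\it map} $(F,\ff)\colon\cS\to\cS'$
consists of a lattice homomorphism $F$ and an order preserving map
$\ff\colon\Omega(\cS)\to\Omega(\cS')$ with
$F(\sigma_a^\circ)\subset\sigma_{\ff(a)}^\circ$ for all $a$.

Together with Proposition~\ref{algorithm}, the next result gives
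\cite[Theorem~7.5]{AH2}.

\begin{theorem}\label{quasi}
Let $\cS$ be a system of quasi--fans in $N$, let $L\subset N$ be a primitive
sublattice, and let $P\colon N\to N/L$ be the projection. Let $\tau$ be the
hull of $(P(\sigma_a))_{a\in\Omega(\cS)}$. Then
$\widetilde{\cS}:=(\Sigma_{ac}(\tau))_{a,c\in\Omega(\cS)}$ is an affine
system of quasi--fans, and $\fp(a):=[\tau_a,a]$ defines a map
$(P,\fp)\colon\cS\to\widetilde{\cS}$. Every map $(F,\ff)\colon\cS\to\cS'$ of
systems of quasi--fans with $F(L)=0$ factors uniquely through $(P,\fp)$.
\end{theorem}

\begin{proof}
That $\widetilde{\cS}$ is an affine system was shown in Section~2. For
$b\le a$ we have $[\tau_b,b]=[\tau_b,a]\le[\tau_a,a]$, so $(P,\fp)$ is a map
by Lemma~\ref{hull}~ii).

There is a unique $G$ with $F=G\circ P$. As before, the family
$G^{-1}(\sigma_{\ff(a)})$ is facial and contains the $P(\sigma_a)$, so
$G(\tau_a)\subset\sigma_{\ff(a)}$. Hence for each $\varrho\prec\tau_a$ there
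is exactly one $d\le\ff(a)$ with $G(\varrho^\circ)\subset\sigma_d^\circ$;
call it $\fg(\varrho,a)$. Any factorization must send $[\varrho,a]\le\fp(a)$
to this element, which proves uniqueness.

If $b\le a$ and $\varrho\prec\tau_b$, then
$\fg(\varrho,b)\le\ff(b)\le\ff(a)$, and therefore
$\fg(\varrho,b)=\fg(\varrho,a)$. So $\fg$ is well defined on
$\Omega(\widetilde{\cS})$. It preserves the order, because $\sigma_d$ is the
smallest face of $\sigma_{\ff(a)}$ containing $G(\varrho)$. Finally,
$G(\tau_a^\circ)$ contains $F(\sigma_a^\circ)$ and thus meets
$\sigma_{\ff(a)}^\circ$. This means $\fg(\fp(a))=\ff(a)$, so $(G,\fg)$ is the
desired factorization.
\end{proof}

For a system of fans $\cS$, let $X_\cS$ be obtained by gluing the toric
varieties of the $\Sigma_{ii}$ along those of the $\Sigma_{ij}$. By (B), the
ordered set $\Orb(X_\cS)$ with its cones is $\Omega(\cS)$. We have not needed
the classification \cite[Theorem~3.6]{AH2}, but it follows from Section~1.

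\begin{proposition}
The assignment $\cS\mapsto X_\cS$ is an equivalence from the category of
systems of fans, and also from its full subcategory of affine systems, to the
category of toric prevarieties.
\end{proposition}

\begin{proof}
Lemma~\ref{morphisms} attaches a map $(F,\ff)$ to each toric morphism $f$
from $X=X_\cS$ to $Z=X_{\cS'}$, compatibly with composition. This map
determines $f$, since $f|_{X_a}$ is the morphism $X_a\to Z_{\ff(a)}$ induced
by $F$. Conversely, for any map $(F,\ff)$ these morphisms glue by
(\ref{overlap}), and the result sends $a$ into $\ff(a)$ by (C). Finally,
(\ref{overlap}) shows that an arbitrary toric prevariety $X$ arises from the
affine system $\Sigma_{ac}:=\{\sigma_b;\;b\le a,\ b\le c\}$, where
$a,c\in\Orb(X)$.
\end{proof}

\section{The Separated Case}

Changing the condition imposed on the families gives quotients in the
category of toric varieties. For separated $X$ and connected $H$ the
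following is \cite[Theorem~1.4]{AH1}, and for trivial $H$ it is
\cite[Theorem~4.1]{AH2}. Here we also use the classical description of toric
varieties by fans.

\begin{theorem}
Let $X$ be a toric prevariety and let $H$ be a closed subgroup of its acting
torus. Then there is an $H$--invariant toric morphism from $X$ to a toric
variety through which every $H$--invariant toric morphism from $X$ to a toric
variety factors uniquely.
\end{theorem}

\begin{proof}
We keep the notation $P$ of Section~3. Call a family
$(\tau_a)_{a\in\Orb(X)}$ of convex cones {\it separated} if
$\tau_a\cap\tau_b\prec\tau_a$ for all $a$ and $b$. This property holds for
constant families and is preserved by intersections and linear preimages. So
there is a least separated family $\tau$ containing the $P(\sigma_a)$.

Let $E$ be a finite set of lattice vectors containing generators of all
$P(\sigma_a)$, and put $\tau'_a:=\cone(E\cap\tau_a)$. As in
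Lemma~\ref{hull}, the face $\tau'_a\cap\tau_b$ of $\tau'_a$ equals
$\cone(E\cap\tau_a\cap\tau_b)$. It therefore lies in $\tau'_b$ and equals
$\tau'_a\cap\tau'_b$. Hence $\tau'$ is separated, and $\tau'=\tau$. So the
$\tau_a$ and their faces form a quasi--fan, which becomes a fan modulo its
smallest cone. The toric variety $Y$ of this fan is covered by the
$U_{\tau_a}$, and $P$ induces a dominant $H$--invariant toric morphism
$p\colon X\to Y$.

Let $f\colon X\to Z$ be an $H$--invariant toric morphism to a toric variety,
and write $F=G\circ P$ as before. The cones of $Z$ form a fan, so the family
$G^{-1}(\sigma_{\ff(a)})$ is separated, and it contains $\tau$ by minimality.
Thus $G$ induces a toric morphism $g\colon Y\to Z$ with $g\circ p=f$. It is
unique because $p$ is dominant and $Z$ is separated.
\end{proof}

\end{document}
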